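# A short variational proof of partial regularity for the Alt–Phillips problem with negative powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the theorem of De Silva and Savin that minimizing free boundaries for the Alt–Phillips functional with negative exponent have universally bounded area and are $C^{1,\beta}$ outside a closed set of dimension at most $n-3$. The proof uses no viscosity solutions, no foliations and no partial Harnack inequality. Its main tools are the domain variation identity and a comparison principle obtained by completing a square.

## 1. Introduction

Fix $n\ge2$ and $\gamma\in(0,2)$, and put $\alpha=2/(2+\gamma)$. (The case $n=1$ follows by adding a dummy variable.) Let
$$J(u,D)=\int_D \tfrac12|\nabla u|^2+W(u),\qquad W(t)=\tfrac1\gamma t^{-\gamma}\ \text{ for }t>0,\qquad W(0)=0 .$$
A function $0\le u\in H^1_{\rm loc}(\Omega)$ is a *minimizer* in $\Omega$ if, for every open $D\Subset\Omega$, the energy $J(u,D)$ is finite and is least among nonnegative functions in $u+H^1_0(D)$. Its free boundary is $F=\Omega\cap\partial\{u>0\}$. The letters $c,C$ denote *universal* positive constants, depending only on $n$ and $\gamma$.

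**Theorem A.** *Let $u$ be a minimizer in $B_1$. Then*
$$\mathcal H^{n-1}(F\cap B_{1/2})\le C(n,\gamma).$$
*Outside a relatively closed set $\Sigma\subset F$, the free boundary is locally a $C^{1,\beta}$ hypersurface for every $\beta<1$. The set $\Sigma$ is empty if $n=2$ and has Hausdorff dimension at most $n-3$ otherwise. In fact, for $p>n-3$ and $r\in(0,1)$, the set $\Sigma\cap B_{1/2}$ can be covered by at most $C(n,\gamma,p)r^{-p}$ balls of radius $r$.*

**Theorem B.** *On a bounded Lipschitz domain, $J$ has a minimizer with any nonnegative boundary datum $\varphi\in H^1$. Every minimizer is locally $C^\alpha$. If $u$ is a minimizer in $B_1$ and $0\in F$, then*
$$cr^\alpha\le\max_{\partial B_r}u\le Cr^\alpha\qquad(r\le 1/2),$$
*and as $r\to0$ the functions $r^{-\alpha}u(rx)$ converge along subsequences to nonzero $\alpha$-homogeneous minimizers in $\mathbb R^n$.*

### Previous work

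The nonnegative powers were treated by Alt–Caffarelli [2] and Alt–Phillips [3]. Theorem A, for some $\beta>0$ and without its last sentence, is the main theorem of De Silva and Savin [9, Theorem 2.3]. Theorem B is [9, Theorems 2.1 and 2.2]. The $\Gamma$-convergence result of [9] is independent of these and is not discussed here.

The proof in [9] defines viscosity solutions through the second term in the expansion of $u$ at $F$. It verifies this condition by a calibration built from a foliation by graphs. A second foliation and a covering argument give nondegeneracy. Improvement of flatness rests on a partial Harnack inequality, barriers with fractional correction terms, and the viscosity theory of a singular Neumann problem developed in [8]. The final dimension reduction and the area bound are referred to earlier work.

The papers [10, 11] obtain estimates that are uniform as $\gamma\to2$. In [11] the dimension bound is improved for $\gamma$ near $0$ or $2$, and the partial Harnack inequality is replaced by an assumption of flatness at all smaller scales. Farah [13] treats more general equations. All three papers use viscosity solutions. Building on [9], Carducci–Tortone [4] and Chen–Lan–Wu [6] show that the regular part of $F$ is $C^\infty$.

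### What is new

The contribution is the proof, which has three simplifications.

1. An approximate mean value property gives continuity and the universal growth bound at once, with no barrier (Lemma 1).
2. One algebraic identity gives comparison with quadratic polynomials in the distance to a sphere (Lemma 2). Nondegeneracy is a special case.
3. In the improvement of flatness, the domain variation identity gives the linearized equation together with its boundary condition, in weak form. Uniform convergence is needed only away from $F$, where it is elementary. Lemma 2 then carries the estimate across the remaining strip (Proposition 5).

Thus no pointwise free boundary condition is ever needed. We finish with the counting argument of Cheeger and Naber [5], which gives the area bound and the dimension bound together. See [12] for finer results of this kind in the Alt–Caffarelli problem.

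Several other ideas are borrowed. The change of variables is from [3, 9], and the linearization scheme is De Silva's [7]. Linearizing the first variation with an error controlled by an excess is Allard's method [1], used for the Allen–Cahn equation by Wang [15]. Completing the square is a form of the Modica–Mortola calibration. Section 5 adapts the blow-up analysis of [9, 16].

We assume only standard facts about Sobolev spaces, harmonic and superharmonic functions, and interior estimates for Poisson's equation.

## 2. Basic estimates

Put
$$s=2\alpha-2=-\alpha\gamma\in(-1,0),\qquad u=c_0w^\alpha,\qquad c_0^{2+\gamma}=\frac1{\alpha(1-\alpha)} .$$
**Throughout, $0^s$ means $0$.** Then $J(u,D)=\frac12c_0^2\alpha^2E(w,D)$, where
$$E(w,D)=\int_DL(w),\qquad L(w)=w^s\,(|\nabla w|^2+1).$$
We also call $w$ a minimizer. This notion is invariant under the rescaling $w(y+rx)/r$.

If $v\ge0$ is Lipschitz and $v^s$ is integrable, then $v^\alpha\in H^1$, so $v$ is an admissible competitor. Likewise $\Phi(v)\in W^{1,1}$, with the usual chain rule, whenever $\Phi$ is a primitive of a continuous function that is $O(t^s)$ for $t>0$. Both facts follow by considering $\max(v,t)$ and letting $t\downarrow0$.

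**Lemma 1.** *Let $w$ be a minimizer in $\Omega$.*

*(a) If $B_r(x)\Subset\Omega$, then $\int_{B_r(x)}w^s\le Cr^{n+s}$.*

*(b) The function $w$ is locally Lipschitz. If $w(x)=0$ and $B_{2r}(x)\subset\Omega$, then $|\nabla w|\le C$ in $B_r(x)$.*

*(c) In $\{w>0\}$ the function $w$ is smooth, and*
$$\Delta u=-u^{-1-\gamma},\qquad\text{equivalently}\qquad 2w\Delta w=s(1-|\nabla w|^2).\tag{1}$$

*Proof.* Let $h\ge0$ be the harmonic replacement of $u$ in $B=B_r(x)$, and let $\phi=\operatorname{dist}(\cdot,\partial B)^\alpha\in H^1_0(B)$. Compare $u$ with $h+\phi$, as in [9]. Since $W(h+\phi)\le W(\phi)$ and $\nabla h$ is orthogonal to gradients of $H^1_0(B)$ functions,
$$\int_B\tfrac12|\nabla(u-h)|^2+W(u)\le J(\phi,B)=Cr^{n+s}.$$
This proves (a). By Poincaré's inequality, the mean of $|u-h|$ over $B$ is at most $Cr^\alpha$.

Let $u_t(x)$ be the mean of $u$ over $B_t(x)$. The corresponding means of $h$ do not depend on $t$, so $|u_t(x)-u_r(x)|\le Cr^\alpha$ for $r/2\le t\le r$. Summing over dyadic scales shows that the continuous functions $u_t$ converge locally uniformly as $t\to0$. Hence $u$ is continuous and
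$$|u(x)-u_r(x)|\le Cr^\alpha .$$
Continuity gives (c).

If $r=|x-y|$ and $B_{2r}(x)\Subset\Omega$, then $u_r(y)\le2^nu_{2r}(x)$ because $u\ge0$. Therefore $u(y)\le 2^nu(x)+Cr^\alpha$, which gives
$$w(y)\le C\big(w(x)+|x-y|\big).\tag{2}$$
Now suppose $w(y)>0$, and let $r=c\min\{w(y),\operatorname{dist}(y,\partial\Omega)\}$ with $c$ small. By (2), used in both directions, $u$ is comparable to $u(y)$ in $B_r(y)$. The gradient estimate for (1) gives
$$|\nabla u(y)|\le C\big(u(y)/r+r\,u(y)^{-1-\gamma}\big)\le Cu(y)/r .$$
Thus $|\nabla w(y)|\le C\big(1+w(y)/\operatorname{dist}(y,\partial\Omega)\big)$. Together with continuity and (2), this proves (b). ∎

We record two consequences of minimality. Let $D\Subset\Omega$, and let $\psi\ge0$ be Lipschitz on $\overline D$ with $\psi^s\in L^1(D)$. If $w\le\psi$ on $\partial D$, the competitor $\min(w,\psi)$ gives
$$E(w,U)\le E(\psi,U),\qquad U=D\cap\{w>\psi\}.\tag{3}$$
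If $w\ge\psi$ on $\partial D$, the competitor $\max(w,\psi)$ gives the same inequality with $U=D\cap\{w<\psi\}$.

Next let $Y\in C_c^\infty(\Omega;\mathbb R^n)$. Change variables in the energy of $w\circ(\mathrm{id}+tY)^{-1}$ and differentiate at $t=0$. The weight $w^s$ is not differentiated, and we obtain
$$\int L(w)\operatorname{div}Y-2w^s\,\nabla w\cdot DY\,\nabla w=0 .\tag{4}$$

## 3. Comparison by completing a square

**Lemma 2.** *Let $w$ be a minimizer in $\Omega$, let $D\Subset\Omega$ be a ball or a cylinder, and let $\lambda\ne0$. Let $d\in C^{1,1}(\overline D)$ agree on $\{d>0\}$ with the distance to a sphere, and suppose that in $D$*
$$|\nabla d|\le1,\qquad|\Delta d|\le\tfrac{1+s}4|\lambda|,\qquad\max(w,d)\le1/|\lambda| .$$
*Put $\psi=d^+-\frac\lambda4(d^+)^2$. If $\lambda(w-\psi)\le0$ on $\partial D$, then $\lambda(w-\psi)\le0$ in $D$.*

*Proof.* Let $g(t)=\sqrt{1-\lambda t}$ and $\Phi(t)=2\int_0^t\sigma^sg(\sigma)\,d\sigma$. For $0\le t\le\max(w,\psi)$ we have $0\le g(t)\le3/2$. Hence
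$$|\Phi(w)-\Phi(\psi)|\le\tfrac3{1+s}\,|w^{1+s}-\psi^{1+s}| .$$
For both $v=w$ and $v=\psi$,
$$L(v)=v^s\Big(|\nabla v-g(v)\nabla d|^2+g(v)^2(1-|\nabla d|^2)\Big)+\nabla d\cdot\nabla\Phi(v)+\lambda v^{1+s}.$$
The first term is nonnegative. It vanishes for $v=\psi$, because on $\{d>0\}$ we have $|\nabla d|=1$ and $g(\psi)=1-\lambda d/2$.

Let $U=D\cap\{\lambda(w-\psi)>0\}$. Then $(\Phi(w)-\Phi(\psi))\chi_U\in W^{1,1}_0(D)$. By (3) and integration by parts,
$$0\ge\int_U\lambda(w^{1+s}-\psi^{1+s})-(\Phi(w)-\Phi(\psi))\Delta d\ \ge\ \frac{|\lambda|}4\int_U|w^{1+s}-\psi^{1+s}| .$$
So the open set $U$ is empty. ∎

**Corollary 3 (nondegeneracy).** *If $B_r(y)\Subset\Omega$ and $w\le cr$ in $B_r(y)$, then $w=0$ in $B_{r/2}(y)$.*

*Proof.* Rescale to $B_1$ and take $\lambda=8n/(1+s)$. Let $d=|x|-1+1/\lambda$ for $|x|\ge\frac12$, and $d=|x|^2-\frac34+1/\lambda$ for $|x|\le\frac12$. Then $|\Delta d|\le2n$, $\psi=0$ in $B_{1/2}$, and $\psi=3/(4\lambda)$ on $\partial B_1$. Apply Lemma 2 with $c=3/(4\lambda)$. ∎

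## 4. Flat free boundaries are regular

Write $x=(x',x_n)$ and $B_r^+=B_r\cap\{x_n>0\}$. We first prove the linear estimate that we need. Much more is known about this equation [14], and the tangential Caccioppoli argument also appears in [11].

**Lemma 4.** *Let $v$ be locally Lipschitz in $B^+_{1/2}$, with $|v|\le1$ and $\int_{B_{1/2}^+} x_n^s|\nabla v|^2<\infty$. Suppose that*
$$\int_{B_{1/2}^+}x_n^s\,\nabla v\cdot\nabla\phi=0\qquad\text{for all }\phi\in C_c^\infty(B_{1/2}).\tag{5}$$
*Then, for a universal $C_1$, there are $a\in\mathbb R$ and $b\in\mathbb R^{n-1}$ with $|a|+|b|\le C_1$ and*
$$|v-a-b\cdot x'|\le C_1|x|^2\qquad\text{in }Q=\{|x'|\le\tfrac14,\ 0<x_n\le\tfrac14\}.$$

*Proof.* It suffices to prove the estimate for mollifications of $v$ in $x'$. So, in a slightly smaller half ball, we may assume that all derivatives $D^m_{x'}v$ are bounded and satisfy (5).

Extend $x_n^s\partial_nv$ and $x_n^s\Delta_{x'}v$ by zero to $x_n<0$. Then (5) says that $\partial_n(x_n^s\partial_nv)=-x_n^s\Delta_{x'}v$ as distributions across $\{x_n=0\}$. Hence
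$$\partial_nv(x)=-x_n^{-s}\int_0^{x_n}t^s\,\Delta_{x'}v(x',t)\,dt.\tag{6}$$
The same formula holds for each $D_{x'}^mv$. These functions are therefore Lipschitz up to $\{x_n=0\}$, and we may test their equations with $\eta^2D^m_{x'}v$, where $\eta$ is a cutoff. The resulting Caccioppoli inequalities give, by induction from $|v|\le1$,
$$\int_{B_{2/5}^+}x_n^s|\nabla D^m_{x'}v|^2\le C(n,\gamma,m).$$
Since $x_n^s\ge1$, Sobolev embedding in $x_n$ and then in $x'$ gives $|D_{x'}v|+|D^2_{x'}v|\le C$ in $Q$. By (6), $|\partial_nv|\le Cx_n$ there. Taylor's formula finishes the proof. ∎

Say that $w$ is *$\varepsilon$-flat in $B_r(y)$*, in the unit direction $\nu$, if
$$(x\cdot\nu-\varepsilon r)^+\le w(y+x)\le(x\cdot\nu+\varepsilon r)^+\qquad\text{for }|x|<r .$$

**Proposition 5.** *There is a universal $C$ such that, for each $\theta\in(0,\frac14]$, the following holds when $0<\varepsilon\le\varepsilon_0(n,\gamma,\theta)$. Let $w$ be a minimizer in $B_1$ with $0\in F$, which is $\varepsilon$-flat in $B_1$ in direction $e_n$. Then $w$ is $C\theta\varepsilon$-flat in $B_\theta$ in a direction $\nu$ with $|\nu-e_n|\le C\varepsilon$.*

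*Proof.* Fix $\theta$ and take any sequence of such minimizers $w_k$ with $\varepsilon_k\to0$. It suffices to prove the conclusion, with a universal $C$, along a subsequence. We often omit the index $k$.

**Step 1: an energy bound.** Let $\psi=(x_n+\varepsilon(8|x|^2-3))^+$. By flatness, $w\le\psi$ on $\partial B_{3/4}$, and $U=B_{3/4}\cap\{w>\psi\}$ contains $B_{1/2}\cap\{w>0\}$. Insert the identity
$$L(v)=v^s|\nabla v-e_n|^2+\tfrac2{1+s}\,\partial_n(v^{1+s})$$
into (3). The integrals of the last term cancel, so
$$\int_{B_{1/2}}w^s|\nabla w-e_n|^2\le\int_U\psi^s|\nabla\psi-e_n|^2\le C\varepsilon^2.\tag{7}$$
Here $\int_{B_{3/4}}\psi^s\le C$, because $s>-1$ and $\partial_n\psi\ge\frac12$ where $\psi>0$.

**Step 2: linearization.** Let $v_k=(w_k-x_n)/\varepsilon_k$, so $|v_k|\le1$ in $B_1^+$. On compact subsets of $B_1^+$, the difference $u_k-c_0x_n^\alpha$ is $O(\varepsilon_k)$. So is its Laplacian, since both terms solve (1), and therefore so is its gradient. Thus the $v_k$ are locally uniformly Lipschitz in $B_1^+$. A subsequence converges there to some $v$, locally uniformly and weakly in $H^1_{\rm loc}$. By (7), $\int_{B_{1/2}^+}x_n^s|\nabla v|^2\le C$.

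Take $Y=\phi e_n$ in (4), with $\phi\in C_c^\infty(B_{1/2})$. In terms of $q=\nabla w-e_n$, the identity reads
$$2\int w^s\,q\cdot\nabla\phi=\int w^s\big(|q|^2\partial_n\phi-2q_n\,q\cdot\nabla\phi\big).$$
By (7) the right side is $O(\varepsilon^2)$. Hence
$$\int w_k^s\,\nabla v_k\cdot\nabla\phi\to0 .$$
Fix a small $t>0$ and split this integral into three parts.

- The part over $\{x_n>t\}$ converges to $\int_{\{x_n>t\}}x_n^s\nabla v\cdot\nabla\phi$.
- The part over $\{x_n<-t\}$ vanishes for large $k$.
- The strip $B_{1/2}\cap\{|x_n|\le t\}$ is covered by $Ct^{1-n}$ balls of radius $2t$. By Lemma 1(a), the integral of $w_k^s$ over it is at most $Ct^{1+s}$. By (7) and Cauchy–Schwarz, the strip contributes at most $C\|\nabla\phi\|_\infty t^{(1+s)/2}$.

Letting $k\to\infty$ and then $t\to0$ gives (5). Let $a,b$ be as in Lemma 4, and put $\ell=a+b\cdot x'$.

**Step 3: crossing the strip.** We apply Lemma 2 twice in $D=\{|x'|<\frac14,\ |x_n|<\theta\}$. Set
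$$A=16(C_1+1),\qquad \nu=\frac{(\varepsilon b,1)}{|(\varepsilon b,1)|},\qquad\kappa_\pm=\pm2A\varepsilon,\qquad\lambda_\pm=\frac{4n\kappa_\pm}{1+s}.$$
For a universal $K$ chosen below, let
$$d_\pm=\frac{|\nu+\kappa_\pm x|-1}{\kappa_\pm}+\varepsilon(a\pm K\theta^2)=x_n+\varepsilon\big[\ell\pm(A|x'|^2+K\theta^2)\big]+O(\varepsilon^2).$$
Each $d_\pm$ is a signed distance to a sphere. For large $k$ we have $|\Delta d_\pm|\le n|\kappa_\pm|$, $|d_\pm|\le2\theta$ and $\max(w,|d_\pm|)\le1/|\lambda_\pm|$ in $D$. So Lemma 2 is applicable, and its barriers have the form
$$\psi_\pm=\big(d_\pm-\tfrac{\lambda_\pm}4d_\pm^2\big)^+=\Big(x_n+\varepsilon\big[\ell\pm(A|x'|^2+K\theta^2)+\rho_\pm\big]\Big)^+,\qquad|\rho_\pm|\le C_2\theta^2,$$
where $C_2=1+8nA/(1+s)$ does not depend on $K$. Choose $K=C_1+C_2+1$.

We check that $\psi_-\le w\le\psi_+$ on $\partial D$ for large $k$.

- On the bottom, $x_n=-\theta$, all three functions vanish.
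- On the side, $|x'|=\frac14$, the square bracket is at least $1$ for $\psi_+$ and at most $-1$ for $\psi_-$. So flatness gives the inequalities.
- On the top, $x_n=\theta$, the convergence $v_k\to v$ is uniform. So Lemma 4 gives $|v_k-\ell|\le C_1|x'|^2+(C_1+1)\theta^2$, which suffices.

By Lemma 2, $\psi_-\le w\le\psi_+$ in $D$. In $B_\theta\subset D$ this yields
$$(x\cdot\nu+\varepsilon a-C\varepsilon\theta^2)^+\le w\le(x\cdot\nu+\varepsilon a+C\varepsilon\theta^2)^+ .$$
Since $0\in F$, these inequalities force $|a|\le C\theta^2$. The conclusion follows. ∎

**Corollary 6.** *There is a universal $\bar\varepsilon>0$ with the following property. If a minimizer in $B_r(x_0)$ is $\bar\varepsilon$-flat there, then $F\cap B_{r/8}(x_0)$ is a $C^{1,\beta}$ hypersurface for every $\beta<1$, and its area is at most $Cr^{n-1}$.*

*Proof.* Normalize to $B_1$ and direction $e_n$. Each $y\in F\cap B_{1/4}$ has $|y_n|\le\bar\varepsilon$, so $w$ is $4\bar\varepsilon$-flat in $B_{1/2}(y)$. Choose $\theta$ with $C\theta\le\theta^{1/2}$, take $4\bar\varepsilon\le\varepsilon_0$, and iterate Proposition 5 at $y$. The directions converge geometrically to some $\nu_y$ with $|\nu_y-e_n|\le C\bar\varepsilon$. Moreover, $w$ is $C\bar\varepsilon t^{1/2}$-flat in $B_t(y)$ in direction $\nu_y$ for all $t\le\frac12$.

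For $y,z\in F\cap B_{1/4}$, comparing these approximations at scale $|y-z|$ gives
$$|(z-y)\cdot\nu_y|\le C\bar\varepsilon|z-y|^{3/2},\qquad|\nu_z-\nu_y|\le C\bar\varepsilon|z-y|^{1/2}.$$
By flatness, every vertical line with $|x'|<\frac18$ meets $F\cap B_{1/4}$. If $\bar\varepsilon$ is small, the two inequalities show that it does so exactly once, and that the resulting graph is $C^{1,1/2}$ with slope at most $1$.

For any $\beta<1$, choose $\theta$ with $C\theta\le\theta^\beta$ and restart the iteration at a scale where the flatness is below the new $\varepsilon_0$. ∎

## 5. Blow-ups

**Lemma 7 (compactness).** *Let $w_k$ be minimizers in $B_{R_k}$, with $R_k\to\infty$ and $0\in F(w_k)$. A subsequence converges, locally uniformly and weakly in $H^1_{\rm loc}$, to a minimizer $w\not\equiv0$ in $\mathbb R^n$. If $w=(x\cdot\nu)^+$ with $|\nu|=1$, then along this subsequence $w_k$ is eventually $\bar\varepsilon$-flat in $B_1$.*

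*Proof.* Lemma 1 gives the convergence and local energy bounds. Thus $u_k\rightharpoonup u$ in $H^1_{\rm loc}$. Since $W$ is lower semicontinuous, $E(w,B_r)\le\liminf E(w_k,B_r)$ for all $r$.

Let $v$ be a competitor of locally finite energy with $v=w$ outside $B_R$. Put $h=1/k+\sup_{B_{R+2}}|w_k-w|$. For $r\in(R,R+1)$, compare $w_k$ with
$$z=\eta v+(1-\eta)w_k,\qquad\eta=\min\{1,(r+h-|x|)^+/h\}.$$
In the shell $B_{r+h}\setminus B_r$ we have $v=w$ and $|\nabla z|\le C$. Hence
$$E(w_k,B_r)\le E(v,B_r)+C\int_{B_{r+h}\setminus B_r}\eta^sw^s+(1-\eta)^sw_k^s .$$
Integrate over $r\in(R,R+1)$. For fixed $x$, the integrals of $\eta^s$ and $(1-\eta)^s$ over $r\in(|x|-h,|x|)$ both equal $h/(1+s)$. So the last term contributes $O(h)$. By Fatou's lemma,
$$\int_R^{R+1}E(w,B_r)\,dr\le\int_R^{R+1}E(v,B_r)\,dr .$$
Since $v=w$ outside $B_R$, this says that $E(w,B_R)\le E(v,B_R)$.

By Corollary 3, $w_k$ eventually vanishes on each compact subset of the interior of $\{w=0\}$. Since $0\in F(w_k)$, it follows that $w\not\equiv0$. If $w=(x\cdot\nu)^+$, then eventually $w_k=0$ on $B_1\cap\{x\cdot\nu\le-\bar\varepsilon/2\}$ and $|w_k-w|\le\bar\varepsilon/2$ in $B_1$. This gives the flatness. ∎

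**Lemma 8 (Weiss's estimate).** *If $w$ is a minimizer in $B_{2R}$ and $w(0)=0$, then*
$$\int_{B_R}\frac{(x\cdot\nabla w-w)^2}{|x|^{n+2}}\le C .$$

*Proof.* By Lemma 1, the function
$$\mathcal W(r)=r^{-n-s}E(w,B_r)-\frac2{2+s}\,r^{-n-s-1}\int_{\partial B_r}w^{2+s}$$
is universally bounded and locally absolutely continuous on $(0,R)$. For a.e. $r$, comparison with the $1$-homogeneous extension of $w|_{\partial B_r}$ gives
$$\frac{n+s}r\,E(w,B_r)\le\int_{\partial B_r}L(w)-w^s\Big((\partial_rw)^2-\frac{w^2}{r^2}\Big).$$
Therefore
$$r^{n+s}\,\mathcal W'(r)\ge\int_{\partial B_r}w^s\Big((\partial_rw)^2-\frac{w^2}{r^2}-\frac{2w}r\Big(\partial_rw-\frac wr\Big)\Big)=\int_{\partial B_r}w^s\Big(\partial_rw-\frac wr\Big)^2 .$$
Where $w>0$ we have $w^s\ge cr^s$, and $\nabla w=0$ a.e. on $\{w=0\}$. Integrating in $r$ gives the claim. ∎

**Lemma 9 (planar cones).** *Let $w\not\equiv0$ be a minimizer in $\mathbb R^n$ of the form $w=rf(\omega)$, where $(r,\omega)$ are polar coordinates in the $(x_1,x_2)$-plane. Then $w=(x\cdot\nu)^+$ for a unit vector $\nu$.*

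*Proof.* The set $\{f=0\}$ has positive measure. Otherwise $W(u+t\phi)\le W(u)$ a.e. for all $t>0$ and all test functions $\phi\ge0$. Minimality would then make $u$ superharmonic, and $u(0)=0$ would force $u\equiv0$.

In (4) take $Y=\zeta\,\phi(\omega)\,(-x_2,x_1,0,\dots,0)$. Here $\phi$ is smooth and $2\pi$-periodic, and $\zeta(r,x_3,\dots,x_n)\ge0$ is a nonzero test function supported in $\{r>0\}$. We get
$$\int r^{1+s}f^s\Big((1+f^2-f'^2)\,\zeta\phi'-2ff'\,r\,\partial_r\zeta\,\phi\Big)\,dr\,d\omega\,dx_3\cdots dx_n=0 .$$
Integrating the second term by parts, first in $r$ and then in $\omega$, gives
$$\int_0^{2\pi}f^s(1-f^2-f'^2)\,\phi'\,d\omega=0 .$$
So $f^s(1-f^2-f'^2)$ is a.e. constant. The constant is zero, since the expression vanishes on $\{f=0\}$.

Thus $|\nabla w|=1$ in $\{w>0\}$, and (1) gives $f''+f=0$ there. Each component of $\{f>0\}$ is therefore an arc of length $\pi$ on which $f=\sin(\omega-\omega_0)$. There is only one such arc, because $\{f=0\}$ has positive measure. ∎

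## 6. Proof of the theorems

For $y\in F$, define the scale-invariant quantity
$$N(y,R)=R^{-n-2}\int_{B_R(y)}\big((x-y)\cdot\nabla w-w\big)^2\,dx .$$

**Lemma 10.** *For each $\tau\in(0,1)$ there is $\delta=\delta(n,\gamma,\tau)\in(0,1)$ with the following property. Let $w$ be a minimizer in $B_1$, let $R\le\frac14$, and let $S\subset F\cap B_{1/2}$ be nonempty with diameter at most $\delta R$. Suppose that, for every $y\in S$, we have $N(y,R)\le\delta^{n+3}$ and $w$ is not $\bar\varepsilon$-flat in $B_{\delta R}(y)$. Then $n\ge3$, and $S$ lies within distance $\tau\delta R$ of an affine $(n-3)$-plane.*

*Proof.* Take counterexamples with $\delta_k\to0$. Translate a point of $S_k$ to the origin and rescale $\delta_kR_k$ to $1$. Then $w_k$ is a minimizer in $B_{2/\delta_k}$ which is not $\bar\varepsilon$-flat in $B_1$. Also $0\in S_k\subset\overline B_1$, and
$$\int_{B_{1/\delta_k}(y)}\big((x-y)\cdot\nabla w_k-w_k\big)^2\le\delta_k\qquad\text{for }y\in S_k .$$
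Along a subsequence, $w_k\to w$ as in Lemma 7 and $\overline{S_k}\to S\ni0$ in Hausdorff distance. Then $(x-y)\cdot\nabla w=w$ a.e. for each $y\in S$. So $w$ is $1$-homogeneous and invariant under translations in $V=\operatorname{span}S$.

If $\dim V\ge n-2$, Lemmas 9 and 7 show that $w_k$ is eventually $\bar\varepsilon$-flat in $B_1$, which is false. Hence $\dim V\le n-3$. But $S_k$ eventually lies within distance $\tau$ of $V$, so it is not a counterexample. ∎

**Proof of Theorem A.** Fix $p>n-3$. Let $\tau\in(0,\frac12)$ be chosen below in terms of $n$ and $p$. Take $\delta$ from Lemma 10, and set $R_j=\tau^j/4$ and $r_j=\delta R_j$ for $j\ge0$. Define
$$S_m=\{y\in F\cap B_{1/2}:\ w\text{ is not }\bar\varepsilon\text{-flat in }B_{r_j}(y)\text{ for any }0\le j<m\}.$$
We claim that, with $C_p=C(n,\gamma,p)$,
$$S_m\text{ is a union of at most }C_p\,\tau^{-pm}\text{ sets of diameter at most }r_m.\tag{8}$$

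Since $\sum_{j:\,R_j>t}R_j^{-n-2}\le2t^{-n-2}$, Lemma 8 gives $\sum_jN(y,R_j)\le C$ for $y\in F\cap B_{1/2}$. So the set
$$I(y)=\{j:N(y,R_j)>\delta^{n+3}\}$$
has at most $M=M(n,\gamma,\tau)$ elements. Sort the points of $S_m$ according to $I=I(y)\cap\{0,\dots,m-1\}$. There are at most $(m+1)^M$ classes.

Split each class into at most $C\delta^{-n}$ pieces of diameter at most $r_0$, and subdivide successively for $j=0,\dots,m-1$. A piece of diameter at most $r_j$ splits into at most $C_n\tau^{-n}$ pieces of diameter at most $r_{j+1}$, where $C_n$ depends only on $n$. If $j\notin I$, Lemma 10 shows that at most $C_n\tau^{3-n}$ nonempty pieces are needed (none if $n=2$). The final number of pieces is at most
$$C\delta^{-n}\,(m+1)^M\,\tau^{-3M}\,(C_n\tau^{3-n})^m .$$
Choose $\tau$ so that $2C_n\tau^{3-n}\le\tau^{-p}$. Since $(m+1)^M2^{-m}$ is bounded, (8) follows.

*The singular set.* Let $\Sigma$ be the set of points of $F$ having no neighborhood in which $F$ is a $C^{1,\beta}$ hypersurface for all $\beta<1$. It is relatively closed. By Corollary 6,
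$$\Sigma\cap B_{1/2}\subset S_\infty:=\bigcap_mS_m .$$
So (8) gives the covering estimate and the dimension bound in $B_{1/2}$. If $n=2$, taking $p<0$ shows that $S_\infty$ is empty. Applying these conclusions in small balls gives the assertions about $\Sigma$ in all of $B_1$.

*The area bound.* Take $p=n-2$. By (8), $\mathcal H^{n-1}(S_\infty)=0$. Also by (8), the set $S_m\setminus S_{m+1}$ is covered by $C\tau^{-(n-2)m}$ balls $B_{r_m/8}(y)$ with centers $y\in S_m\setminus S_{m+1}$. For each such center, $w$ is $\bar\varepsilon$-flat in $B_{r_m}(y)$. Since $S_0=F\cap B_{1/2}$, Corollary 6 gives
$$\mathcal H^{n-1}(F\cap B_{1/2})\le C\sum_{m\ge0}\tau^{-(n-2)m}\,r_m^{n-1}\le C\sum_{m\ge0}\tau^m\le C .\qquad∎$$

**Proof of Theorem B.** The function $\varphi+\operatorname{dist}(\cdot,\partial\Omega)^\alpha$ has finite energy, and $W$ is lower semicontinuous. So the direct method gives a minimizer. Lemma 1(b) gives $u=c_0w^\alpha\in C^\alpha_{\rm loc}$ and the upper growth bound.

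For the lower bound, rescale $r$ to $1$ and suppose that $w\le t\le\frac12$ on $\partial B_1$. Then (3), with $\psi=(|x|-1+t)^+$, gives $E(w,B_{1/2})\le Ct^{1+s}$. By Corollary 3 and Lemma 1(b), we have $0<w\le C$ on a ball of universal radius inside $B_{1/2}$. Hence $E(w,B_{1/2})\ge c$, and so $t\ge c$.

Finally, the rescalings converge along subsequences to nonzero minimizers by Lemma 7. The limits are homogeneous, because Lemma 8 implies $N(0,R)\to0$ as $R\to0$. ∎
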